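\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}

\title{Symplectic orbits of factorial rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\chi$ be an invertible alternating matrix of rank $2n$ over a commutative ring. We show by an elementary patching argument that a unimodular row of length $2n$ lies in the $Sp(\chi)$-orbit of $(1,0,\dots,0)$ as soon as one of its entries is a $2\cdot(2n-1)!$-th power. This gives a short proof of Syed's theorem on the transitivity of $Sp(\chi)$ over smooth affine algebras of dimension $2n-1$ or $2n$, with weaker hypotheses on the algebra and on the base field.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a commutative ring $R$ and write $Um_{m}(R)$ for the set of rows of length $m$ whose entries generate the unit ideal. An invertible alternating matrix $\chi$ of rank $2n$ determines the group $Sp(\chi)=\{g\in GL_{2n}(R) : g^{t}\chi g=\chi\}$, which acts on $Um_{2n}(R)$ by right multiplication. We ask when this action has a single orbit.

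Suppose that $R$ is a normal affine algebra of dimension $d$ over a field $k$ with $d!\in k^{\times}$. The group $SL_{m}(R)$ is transitive on $Um_{m}(R)$ if $m=d+1$ and $c.d.(k)\leq 1$, by Suslin \cite{S2}, and if $m=d\geq 4$ and $k$ is algebraically closed, by Fasel, Rao and Swan \cite{FRS}. Both proofs have two steps. First, elementary matrices are used to turn one entry of a given row into an $(m-1)!$-th power. Then Suslin's factorial theorem \cite[Theorem 2]{S1}, which holds over any commutative ring, completes that row to an invertible matrix. Syed obtained the symplectic counterparts of these transitivity results in \cite[Theorems 3.6 and 3.8]{Sy2}. We reprove them in the following form (cf.\ Theorem \ref{Main}):

\medskip
\noindent\textbf{Theorem.} Let $k$ be a field, $R$ a normal (for instance, smooth) affine $k$-algebra of dimension $d\geq 3$, and $\chi$ an invertible alternating matrix of rank $2n$ over $R$. If $d!\in k^{\times}$, then $Um_{2n}(R)$ is a single $Sp(\chi)$-orbit in each of the following cases:
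\begin{itemize}
\item $2n=d+1$ and $c.d.(k)\leq 1$;
\item $2n=d$ and $k$ is algebraically closed.
\end{itemize}

In \cite{Sy2} the algebra is smooth, and $k$ is assumed perfect when $4$ divides $d+1$. Cases with the standard form $\chi$ had appeared in \cite{BCR}, \cite{G} and \cite{Sy1}. Syed's proof uses the first step above, together with Suslin matrices and their classes in $K_{1}$, the Karoubi periodicity sequence, the injective stability theorems for $SK_{1}$ of \cite{RvdK} and \cite{FRS}, the elementary symplectic Witt groups of quadrics, and Morel's $\mathbb{A}^{1}$-Brouwer degree.

We keep only the first step (Theorem \ref{Input}), a statement about $E_{m}(R)$ in which no alternating form occurs. It is the one result that our proof quotes. All the other ingredients are replaced by a symplectic factorial theorem, which we prove from scratch (cf.\ Theorem \ref{Factorial}):

\medskip
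\noindent\textbf{Theorem.} Let $\chi$ be an invertible alternating matrix of rank $2n\geq 4$ over any commutative ring $R$, and put $r=2n-1$. If $(a_{0},\dots,a_{r})$ is unimodular and $l_{0},\dots,l_{r}$ are positive integers whose product is divisible by $2\cdot r!$, then $(a_{0}^{l_{0}},\dots,a_{r}^{l_{r}})$ is the first row of a matrix in $Sp(\chi)$.

\medskip
The closest earlier work is \cite{Sy3}. There Syed uses $\mathbb{A}^{1}$-homotopy theory to prove such a statement for the standard form and for algebras over certain perfect fields of characteristic $\neq 2$, and leaves the case of arbitrary rings open. The plan of deducing transitivity from a symplectic factorial theorem is also carried out there, for the standard form over algebraically closed fields. G.~Sharma and S.~Sharma \cite{SS} treat several cases of the standard form of rank $4$ by classical methods.

Here is the idea of our proof. The orbit of a unimodular vector $v$ is determined by the symplectic module $v^{\perp}/Rv$. After one coordinate of $v$ has been squared, this module is obtained by patching along a function on the projective space $\mathbb{P}^{r-1}$. We show that any such function becomes homotopic to a constant when it is evaluated at $(a_{1}:a_{2}^{2}:\dots:a_{r}^{r})$. The latter statement is modelled on topology: $r!$ times the Hopf map $S^{2r-1}\to\mathbb{CP}^{r-1}$ is a higher Whitehead product \cite{P}, so it vanishes in any topological group. Our induction was suggested by Toda's maps $\Sigma^{3}\mathbb{CP}^{r-1}\to\Sigma\mathbb{CP}^{r}$ \cite{T}, and denominators are cleared in the manner of Quillen \cite{Q}. No topology enters the proofs.

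Sections \ref{2.1}, \ref{2.2} and \ref{2.3} fix notation and prove three lemmas which are essentially due to Vaserstein and Quillen. Section \ref{3} contains the new argument and the proofs of the two theorems.

\section{Preliminaries}\label{2}

All rings are commutative. Transposition carries $Sp(\chi)$ onto $Sp(\chi^{-1})$, and $\chi^{-1}$ is again alternating. As our statements concern all $\chi$, we may therefore work with columns and left actions in the proofs.

We write $e_{1},\dots,e_{m}$ for the standard basis of $R^{m}$. A \emph{section} of a column $x$ is a row $y$ with $yx=1$. The notation $x\sim x'$ means that $x'\in E_{m}(R)x$, where $E_{m}(R)$ is the group generated by elementary matrices. This group contains the unitriangular matrices. If $m\geq 2$ and some entry of $x$ is a unit, then $x\sim e_{1}$.

\subsection{The symplectic module of a unimodular column}\label{2.1}

Let $\chi$ be an invertible alternating matrix of rank $2n\geq 4$ over $R$, and put $\langle v,v'\rangle=v^{t}\chi v'$. For unimodular $v\in R^{2n}$, the module $N(v)=v^{\perp}/Rv$ inherits an alternating form. If $\langle v,v'\rangle$ is a unit, then $R^{2n}$ is the orthogonal sum of $Rv\oplus Rv'$ and $\{v,v'\}^{\perp}$. The second summand projects isometrically onto both $N(v)$ and $N(v')$, which gives an isometry
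\begin{equation}\label{theta}
\theta_{v,v'}:N(v)\to N(v'),\qquad \xi\mapsto\xi-\frac{\langle\xi,v'\rangle}{\langle v,v'\rangle}\,v.
\end{equation}
Part (c) of the next lemma is a variant of \cite[Lemma 5.5]{SV}.

\begin{Lem}\label{Orbit}
Unimodular columns $v_{0},v_{1}\in R^{2n}$ lie in the same $Sp(\chi)$-orbit if
\begin{itemize}
\item[(a)] $N(v_{0})$ and $N(v_{1})$ are isometric, or
\item[(b)] $v_{0}$ and $v_{1}$ have a common section, or
\item[(c)] $v_{0}\sim v_{1}$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Choose $v_{i}'$ with $\langle v_{i},v_{i}'\rangle=1$. Extend an isometry $\{v_{0},v_{0}'\}^{\perp}\to\{v_{1},v_{1}'\}^{\perp}$ by $v_{0}\mapsto v_{1}$ and $v_{0}'\mapsto v_{1}'$.

(b) The section has the form $\langle\,\cdot\,,v'\rangle$, so $N(v_{0})\cong N(v')\cong N(v_{1})$ by \eqref{theta}.

(c) We may assume that $v_{1}=\varepsilon v_{0}$, where $\varepsilon=1+ce_{i}e_{j}^{t}$ and $i\neq j$. Take a third index $l$. The alternating matrices $C=c(e_{i}e_{l}^{t}-e_{l}e_{i}^{t})$ and $D=e_{l}e_{j}^{t}-e_{j}e_{l}^{t}$ satisfy $\varepsilon=1+CD$ and $\varepsilon^{-1}C=C$. Let $y$ be a section of $v_{0}$ and put
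\[
v=v_{0}+C(y^{t}+Dv_{0})=v_{1}+Cy^{t}.
\]
Then $(y^{t}+Dv_{0})^{t}$ is a common section of $v_{0}$ and $v$, and $y\varepsilon^{-1}$ is a common section of $v$ and $v_{1}$. Apply (b) twice.
\end{proof}

\subsection{Moving exponents}\label{2.2}

When $f$ and $P$ are spanned by standard basis vectors, the following lemma is a theorem of Vaserstein \cite{V}. We need to allow $P$ to be non-free.

\begin{Lem}\label{Shift}
Let $m\geq 3$ and $Re_{2}\oplus\dots\oplus Re_{m}=Rf\oplus P$, with $f$ unimodular. If $w\in P$ and $ae_{1}+bf+w$ is unimodular, then for all $l\geq 1$
\[
ae_{1}+b^{l}f+w\ \sim\ a^{l}e_{1}+bf+w.
\]
\end{Lem}

\begin{proof}
Abbreviate $\alpha e_{1}+\beta f+w$ to $(\alpha,\beta)$. A multiple of either of $\alpha,\beta$ can be added to the other by a unitriangular matrix. In particular $(\alpha,\beta)\sim(\beta,-\alpha)$. With $z=a+b$ we get
\[
(a,b^{l})\sim(a,z^{l})\sim(z^{l},-a)\sim(z^{l},b)\sim(a^{l},b),
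\]
where only the third step needs proof.

For this it suffices to show that the class of a unimodular column $(z^{l},c_{2},\dots,c_{m})^{t}$ is unchanged when one $c_{i}$, say $c_{2}$, is replaced by an element $c_{2}'$ congruent to it modulo $z$. Over $\bar{R}=R/(z^{l},c_{4},\dots,c_{m})$, choose $g\in SL_{2}(\bar{R})$ with first column $(c_{2},c_{3})^{t}$. Replace $c_{2}$ by $c_{2}'$ and divide the second column by the new determinant, which is a unit since $z$ is nilpotent. This gives $g'\in SL_{2}(\bar{R})$ with $g'\equiv g \bmod z$. The diagonal entries of $g'g^{-1}$ are units, so $g'g^{-1}\in E_{2}(\bar{R})$. Apply a lift in $E_{2}(R)$ to $(c_{2},c_{3})^{t}$, and then add multiples of $z^{l},c_{4},\dots,c_{m}$ to reach $(c_{2}',c_{3})^{t}$.
\end{proof}

Taking $f=e_{i}$, we see that exponents can be moved between the entries of a unimodular column of length $m\geq 3$. Let $x^{(l)}$ be obtained from a unimodular column $x$ by raising its first entry to the $l$-th power. Then
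\begin{equation}\label{power}
x\sim x'\quad\Longrightarrow\quad x^{(l)}\sim x'^{(l)},
\end{equation}
because an elementary operation involves two entries and the exponent can be moved to a third.

\subsection{Homotopies and projective families}\label{2.3}

In this subsection $R$ is a domain and $\chi$ is as in Section \ref{2.1}. Put
\[
e=e_{1},\qquad f=\chi^{-1}e_{1},\qquad P=\{e,f\}^{\perp}.
\]
Then $\langle v,f\rangle$ is the first entry of $v$. Hence $\langle e,f\rangle=1$ and
\[
Re_{2}\oplus\dots\oplus Re_{2n}=f^{\perp}=Rf\oplus P.
\]
We identify both $N(e)$ and $N(f)$ with $P$.

For an $R$-algebra $A$, let $H(A)$ be the group of matrices over $A$ which preserve $\chi$ and fix $e$ and $f$. This is the isometry group of $P\otimes A$. The inverse of $g\in H(A)$ is $g^{*}=\chi^{-1}g^{t}\chi$. For an ideal $I$ of $A$, let $H(A,I)$ be the subgroup of matrices congruent to $1$ modulo $I$. We keep the letter $I$ for the extension of $I$ to any $A$-algebra.

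Elements $g_{0},g_{1}\in H(A,I)$ are \emph{homotopic}, written $g_{0}\simeq g_{1}$, if there is $\gamma\in H(A[X],I)$ with $\gamma(0)=g_{0}$ and $\gamma(1)=g_{1}$. The elements homotopic to $1$ form a normal subgroup, whose cosets are the homotopy classes. We call the quotient group $\pi(A,I)$. The next lemma, in which $I$ is the unit ideal, is Quillen's splitting argument from \cite{Q}.

\begin{Lem}\label{Split}
Let $\lambda,s\in R$ be nonzero and comaximal. If $g\in H(R_{\lambda s})$ is homotopic to an element of $H(R_{\lambda})$, then $g=g'g''$ with $g'\in H(R_{s})$ and $g''\in H(R_{\lambda})$.
\end{Lem}

\begin{proof}
Let $\gamma$ be a homotopy with $\gamma(0)\in H(R_{\lambda})$ and $\gamma(1)=g$. For large $j$ we can write
\[
\gamma(X)\gamma(X')^{-1}=1+(X-X')(\lambda s)^{-j}M(X,X'),
\]
where $M$ has entries in $R[X,X']$. Choose $c\in s^{j}R$ with $1-c\in\lambda^{j}R$. Then $g'=\gamma(1)\gamma(c)^{-1}$ has entries in $R_{s}$. Likewise $\gamma(c)\gamma(0)^{-1}$, and hence $g''=\gamma(c)$, has entries in $R_{\lambda}$.
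\end{proof}

A \emph{projective family of size $r$ over $(A,I)$} is a $2n\times 2n$ matrix $\phi(Z)$, whose entries are polynomials over $A$ in the entries of a generic $r\times r$ matrix $Z$, such that
\begin{itemize}
\item all coefficients of $\phi(Z)-1$ lie in $I$;
\item $\phi(xy)\in H(B)$ for every $A$-algebra $B$ and every column $x\in B^{r}$ with a section $y$.
\end{itemize}
The name reflects the fact that the projector $xy$ does not change when $(x,y)$ is rescaled to $(cx,c^{-1}y)$.

Given $\phi$ and a unimodular column $x\in A^{r}$, let $[x]\in\pi(A,I)$ be the class of $\phi(xy)$. It does not depend on $y$, since two sections $y,y'$ are joined by $(1-X)y+Xy'$. Moreover,
\begin{equation}\label{invariance}
x\sim x'\quad\Longrightarrow\quad [x]=[x'].
\end{equation}
Indeed, $x'=\varepsilon(1)x$ for some $\varepsilon\in E_{r}(A[X])$ with $\varepsilon(0)=1$, and $\phi(\varepsilon xy\varepsilon^{-1})$ is the required homotopy.

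\section{Symplectic orbits of factorial rows}\label{3}

We begin with the result that we quote. It will be needed only for Theorem \ref{Main}.

\begin{Thm}[Suslin; Fasel--Rao--Swan]\label{Input}
Let $k$ be a field and $R$ a normal affine $k$-algebra of dimension $d\geq 3$, with $d!\in k^{\times}$. Suppose that $m=d+1$ and $c.d.(k)\leq 1$, or that $m=d\geq 4$ and $k$ is algebraically closed. Then each $E_{m}(R)$-orbit in $Um_{m}(R)$ contains a row whose first entry is an $(m-1)!$-th power.
\end{Thm}

This is what is established in the proofs of \cite[Theorem 2.4]{S2} and \cite[Theorem 7.5]{FRS}, respectively, before Suslin's factorial theorem is applied. If $k$ is finite, then $E_{d+1}(R)$ even acts transitively, by \cite[Theorem 7.2 and Corollary 17.3]{SV}.

The following lemma is the heart of our argument. We use the notation of Section \ref{2.3}.

\begin{Lem}\label{Key}
Let $A$ be an $R$-algebra which is a domain, and let $\phi$ be a projective family of size $r\geq 1$ over $(A,I)$. Then for all $(a_{1},\dots,a_{r})\in Um_{r}(A)$,
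\[
[(a_{1},a_{2}^{2},\dots,a_{r}^{r})^{t}]=[e_{1}]\quad\text{in }\pi(A,I).
\]
\end{Lem}

\begin{proof}
We use induction on $r$, for all $A$, $I$ and $\phi$ at once. For $r=1$ we always have $xy=1$, and there is nothing to prove.

Now let $\phi$ have size $r+1$ and let $(a_{1},\dots,a_{r},a)$ be unimodular. Choose $s\in(a_{1},\dots,a_{r})$ with $s\equiv 1\bmod a$. If $s=0$, then $a$ is a unit and \eqref{invariance} gives the claim. So assume $s\neq 0$.

Identify columns with polynomials in $T$, listing coefficients in order of decreasing degree. Let $p$ be the polynomial of degree $<r$ which corresponds to $(a_{1},a_{2}^{2},\dots,a_{r}^{r})^{t}$. We must show that $[Tp+a^{r+1}]=[e_{1}]$. With a new variable $Y$, put
\[
u=1+aY,\qquad \ell=uT-a,\qquad h=T^{r}+aT^{r-1}+\dots+a^{r}.
\]
Note that $Y\ell\equiv 1\bmod u$.

\smallskip
\emph{Step 1: Comparing $x$ with $\ell x$.}
Let $B$ be an $A[Y]$-algebra. For $x\in B^{r+1}$, let $\tilde{x}\in B^{r+1}$ be the polynomial $\ell x$ with its $T^{r+1}$-term deleted. Then $Y\tilde{x}\equiv x\bmod u$.

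Suppose that $\tilde{x}$ is unimodular. Then so is $x$, and there are sections $y$ of $x$ and $\tilde{y}$ of $\tilde{x}$ with $\tilde{y}\equiv Yy\bmod u$. Namely, take any $y$ and any section $z$ of $\tilde{x}$, and put $\tilde{y}=Yy+(1-Yy\tilde{x})z$. For any pair with $\tilde{y}\equiv Yy$ we have $\tilde{x}\tilde{y}\equiv xy\bmod u$. As $\phi-1$ has coefficients in $I$, it follows that
\begin{equation}\label{Delta}
\phi(\tilde{x}\tilde{y})\,\phi(xy)^{-1}\in H(B,uI).
\end{equation}
Two such pairs $(y,\tilde{y})$ are joined by a line of such pairs. So the class $\Delta(x)\in\pi(B,uI)$ of \eqref{Delta} depends only on $x$. It is compatible with homomorphisms of $A[Y]$-algebras.

\smallskip
\emph{Step 2: $\Delta(T^{r-1})=\Delta(p)$ over $A_{s}[Y]$.}
Let $J$ and $L$ be the $(r+1)\times r$ matrices over $A[Y]$ of the maps $x\mapsto x$ and $x\mapsto\ell x$ on polynomials of degree $<r$. Thus $J^{t}J=1$ and $YL\equiv J\bmod u$. The maximal minors $u^{r}$ and $(-a)^{r}$ of $L$ are comaximal, so $L$ has a left inverse $K$. Then $L'=YJ^{t}+(1-YJ^{t}L)K$ is a left inverse of $L$ with $L'\equiv YJ^{t}\bmod u$. Hence $LZL'\equiv JZJ^{t}\bmod u$, and
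\[
\phi'(Z)=1+\bigl(\phi(LZL')-\phi(JZJ^{t})\bigr)\,\phi(JZJ^{t})^{*}
\]
is congruent to $1$ modulo $uI$. If $x\in B^{r}$ has the section $y$, then
\[
\phi'(xy)=\phi(Lx\cdot yL')\,\phi(Jx\cdot yJ^{t})^{-1},
\]
which is a matrix of the form \eqref{Delta} for the column $Jx$. So $\phi'$ is a projective family of size $r$ over $(A[Y],uI)$, and it computes $\Delta$ on polynomials of degree $<r$. The row $(a_{1},\dots,a_{r})$ is unimodular over the domain $A_{s}[Y]$. The induction hypothesis for $\phi'$ therefore gives $\Delta(p)=\Delta(T^{r-1})$ in $\pi(A_{s}[Y],uI)$.

\smallskip
\emph{Step 3: $\Delta(p)=\Delta(p-h)$ over $A_{s}[Y]$.}
Let $x=p-ch$, where $c\in B$ is comaximal with $s$. We check that $\tilde{x}$ is nonzero over each residue field of $B$, so that $\Delta(x)$ is defined.
\begin{itemize}
\item If $a=0$ in the field, then $\ell=T$, $h=T^{r}$ and $s=1$. Hence $\tilde{x}=Tp\neq 0$.
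\item If $a\neq 0$, then multiplication by $\ell$ is bijective modulo $T^{r+1}$, so we only need $x\neq 0$. Either the $T^{r}$-coefficient $-c$ of $x$ is nonzero, or $c=0$, $s\neq 0$ and $x=p\neq 0$.
\end{itemize}
In particular, $\Delta(p-Xh)$ is defined over $A_{s}[Y][X]$. A matrix representing it is a homotopy which proves the claim. Taking $c=1$, we also see that $\Delta(p-h)$ is already defined over $A[Y]$.

\smallskip
\emph{Step 4: Removing the denominator $s$.}
Choose matrices $g_{0}(Y)$ and $g_{1}(Y)$ of the form \eqref{Delta} over $A[Y]$, for $x=T^{r-1}$ and $x=p-h$ respectively. By Steps 2 and 3, they are joined by a homotopy
\[
\gamma(X,Y)=1+uM(X,Y),
\]
where $M$ has entries in $IA_{s}[X,Y]$. Take $j$ so large that $s^{j}M$ has entries in $IA[X,Y]$. Since $s\equiv 1\bmod a$, there is $b\in A$ with $1+ab=s^{j}$. Then $\gamma(X,b)=1+s^{j}M(X,b)$ lies in $H(A[X],I)$. So do $g_{0}(bX)$ and $g_{1}(bX)$, and hence
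\[
g_{0}(0)\simeq g_{0}(b)\simeq g_{1}(b)\simeq g_{1}(0)\quad\text{in }H(A,I).
\]
At $Y=0$ we have $\ell=T-a$ and $\ell h=T^{r+1}-a^{r+1}$. Thus $g_{0}(0)\simeq g_{1}(0)$ says that
\[
[T^{r}-aT^{r-1}]\,[T^{r-1}]^{-1}=[(T-a)p+a^{r+1}]\,[p-h]^{-1}.
\]
Each of $T^{r}-aT^{r-1}$, $T^{r-1}$ and $p-h$ has a coefficient $\pm 1$, so its class is $[e_{1}]$ by \eqref{invariance}. Therefore $[(T-a)p+a^{r+1}]=[e_{1}]$. Finally, the unitriangular map given by $1\mapsto 1$ and $T^{i}\mapsto T^{i}-aT^{i-1}$ for $1\leq i\leq r$ sends $Tp+a^{r+1}$ to $(T-a)p+a^{r+1}$. By \eqref{invariance}, this completes the induction.
\end{proof}

\begin{Thm}\label{Factorial}
Let $\chi$ be an invertible alternating matrix of rank $2n\geq 4$ over a commutative ring $R$, and put $r=2n-1$. Let $(a_{0},\dots,a_{r})\in Um_{2n}(R)$, and let $l_{0},\dots,l_{r}$ be positive integers whose product is divisible by $2\cdot r!$. Then $(a_{0}^{l_{0}},\dots,a_{r}^{l_{r}})$ lies in the $Sp(\chi)$-orbit of $(1,0,\dots,0)$.
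\end{Thm}

\begin{proof}
We prove the statement for columns.

\smallskip
\emph{Step 1: Reductions.}
The conclusion is preserved by ring homomorphisms, so it suffices to treat the universal case. There $R$ is obtained from $\mathbb{Z}[a_{0},\dots,a_{r},b_{0},\dots,b_{r}]/(\sum a_{i}b_{i}-1)$ by adjoining the entries of a generic alternating matrix $\chi$ and inverting $\det\chi$. This ring is a domain. Let $e$, $f$ and $P$ be as in Section \ref{2.3}, and identify $f^{\perp}=Rf\oplus P$ with $R^{r}$ by means of the basis $e_{2},\dots,e_{2n}$.

Let $\lambda$ be the power of $a_{0}$ with $\lambda^{2\cdot r!}=a_{0}^{l_{0}\cdots l_{r}}$, and put $p=(a_{1},a_{2}^{2},\dots,a_{r}^{r})^{t}\in f^{\perp}$. For an $R$-algebra $B$ and a column $x=\alpha f+w\in B^{r}$, with $\alpha\in B$ and $w\in P\otimes B$, define
\[
v(x)=\lambda e+\alpha^{2}f+w.
\]
Lemma \ref{Shift} gives
\[
(a_{0}^{l_{0}},\dots,a_{r}^{l_{r}})^{t}\sim(\lambda^{2\cdot r!},a_{1},\dots,a_{r})^{t}\sim\lambda^{2}e+p\sim v(p).
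\]
By Lemma \ref{Orbit}, it remains to find an isometry from $P=N(e)$ to $N(v(p))$.

\smallskip
\emph{Step 2: The patching function.}
Suppose that $x=\alpha f+w\in B^{r}$ has a section $y$. As a linear form on $Bf\oplus(P\otimes B)$, it can be written uniquely as $y=\langle\,\cdot\,,w'-\alpha'e\rangle$ with $\alpha'\in B$ and $w'\in P\otimes B$. Thus $\alpha\alpha'+\langle w,w'\rangle=1$. Write $v=v(x)$ and put
\[
c=(1-\lambda)\alpha'^{2},\qquad z=(1-\lambda)(1+\alpha\alpha')w',\qquad v'=f+z-ce.
\]
Then $\langle e,v'\rangle=1$ and
\[
\langle v,v'\rangle=\lambda+(1-\lambda)\bigl((\alpha\alpha')^{2}+(1+\alpha\alpha')(1-\alpha\alpha')\bigr)=1.
\]
So $\rho=\theta_{v',e}\circ\theta_{v,v'}$ is an isometry $N(v)\to P\otimes B$. If $\lambda=\langle v,f\rangle$ is a unit in $B$, we also have the isometry $\sigma=\theta_{f,v}:P\otimes B\to N(v)$. For $\xi\in P\otimes B$, put
\[
\mu=\lambda^{-1}\langle\xi,w\rangle,\qquad \nu=\langle\xi,z\rangle+c\mu.
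\]
By \eqref{theta}, $\sigma$ sends $\xi$ to $\xi+\mu f$, and $\theta_{v,v'}$ sends this to $\xi+\mu f-\nu v$. The map $\theta_{v',e}$ then subtracts $(\mu-\nu\alpha^{2})v'$ and reduces modulo $e$. Hence
\begin{equation}\label{patch}
\rho\sigma(\xi)=\xi-\nu w-(\mu-\nu\alpha^{2})z.
\end{equation}

The pair $(\alpha,w)$ is linear in $x$ and the pair $(\alpha',w')$ is linear in $y$, with coefficients in $R$. Give degree $1$ to the entries of $x$ and degree $-1$ to those of $y$. Then $c,z,\mu,\nu$ are homogeneous of degrees $-2,-1,1,-1$, so the right side of \eqref{patch} is homogeneous of degree $0$. It is therefore a polynomial over $R_{\lambda}$ in the products $x_{i}y_{j}$. Extending $\rho\sigma$ by the identity on $Be\oplus Bf$, we conclude that
\[
\rho\sigma=\phi(xy)
\]
for a projective family $\phi$ of size $r$ over $R_{\lambda}$, with $I$ the unit ideal.

\smallskip
\emph{Step 3: Gluing.}
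The elements $\lambda$ and $s=1-a_{0}b_{0}$ are nonzero and comaximal, and $(a_{1},\dots,a_{r})$ is unimodular over $R_{s}$. Take $x=p$, and let $y$ be a section of $p$ over $R_{s}$. Then $\sigma$ is defined over $R_{\lambda}$ and $\rho$ is defined over $R_{s}$.

By Lemma \ref{Key}, the element $\rho\sigma=\phi(py)$ of $H(R_{\lambda s})$ is homotopic to $\phi(e_{1}e_{1}^{t})\in H(R_{\lambda})$. Lemma \ref{Split} gives $\rho\sigma=g'g''$ with $g'\in H(R_{s})$ and $g''\in H(R_{\lambda})$. The isometries
\[
\sigma\circ(g'')^{-1}:P_{\lambda}\to N(v(p))_{\lambda}\qquad\text{and}\qquad\rho^{-1}\circ g':P_{s}\to N(v(p))_{s}
\]
agree over $R_{\lambda s}$. They glue to an isometry $P\to N(v(p))$.
\end{proof}

\begin{Thm}\label{Main}
Let $k$ be a field and $R$ a normal affine $k$-algebra of dimension $d\geq 3$, with $d!\in k^{\times}$. Suppose that $2n=d+1$ and $c.d.(k)\leq 1$, or that $2n=d$ and $k$ is algebraically closed. Then the action of $Sp(\chi)$ on $Um_{2n}(R)$ is transitive for every invertible alternating matrix $\chi$ of rank $2n$ over $R$.
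\end{Thm}

\begin{proof}
Let $x\in R^{2n}$ be unimodular and put $l=(2n-1)!$. Two applications of Theorem \ref{Input} give unimodular columns $x_{1},x_{2}$ with $x\sim x_{1}^{(l)}$ and $x_{1}\sim x_{2}^{(l)}$. By \eqref{power}, we have $x\sim x_{2}^{(l^{2})}$. Since $2n\geq 4$, the number $l$ is even, so $2l$ divides $l^{2}$. By Lemma \ref{Orbit}(c) and Theorem \ref{Factorial}, the column $x$ lies in the $Sp(\chi)$-orbit of $e_{1}$.
\end{proof}

\begin{Rem}
The last proof works over every ring for which the conclusion of Theorem \ref{Input} holds with $m=2n\geq 4$. By the proof of \cite[Theorem 1]{S1}, this includes all reduced affine algebras of dimension $2n-1$ over an algebraically closed field. This is the class of algebras considered in \cite[Remark 3.7]{Sy2}.
\end{Rem}

\begin{Rem}
For even $n$, the number $2\cdot(2n-1)!$ in Theorem \ref{Factorial} is optimal by \cite[Remark 3.3]{Sy3}. For odd $n$, the standard form, and algebras over a quadratically closed perfect field of characteristic $\neq 2$, the factor $2$ can be omitted by \cite[Theorem 3.1]{Sy3}. Our argument does not give this refinement, and Theorem \ref{Main} does not need it.
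\end{Rem}

\end{document}
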